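# Buying Agents Without a Price Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A buying agent must decide when to purchase before a deadline. On arbitrary price paths, its minimax regret against the offline optimum is a $1/e$ fraction of the price range. We show that this loss requires prices tuned to the length of the shopping window. We assume only that prices are stationary, which covers any price record when the shopper arrives at a uniformly random time. Our main result determines the minimax regret, up to absolute constants, for every distribution of window lengths. One deterministic threshold rule with no tuning parameter attains it for all distributions at once, and knowing the price law improves the worst case by at most a constant factor. For windows that are log-uniform on $[1,e^K]$, the minimax regret is $(1+o(1))\ln\ln K/K$. We also prove two exact results for a single window length. Against an offline buyer whose window is $m$ times shorter, the minimax regret is $1/N(m)$, where $N$ is the uniform renewal function. If doubling the window multiplies the offline surplus by at most $\gamma\in(1,2)$, the optimal competitive ratio $\rho$ solves $\rho(1-\ln\rho)=2-\gamma$. No result assumes independence, mixing, or ergodicity.

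## 1. Introduction

Consumers can now hand a purchase to a software agent that watches prices and buys before a deadline. The designer of such an agent has to decide what it should believe about future prices. Fu and Hu (2026) study three answers. Prices may be independent draws at Poisson times from a known distribution, they may be such draws from an unknown distribution, or they may be arbitrary within known bounds. Each regime has its own optimal policy, and a heuristic or a language model chooses among them.

This leaves open whether an agent can do well without choosing a model. The two stochastic regimes exclude promotion cycles, autoregressive prices, and stock-outs. The robust regime allows arbitrary price movements, but its minimax regret is $1/e$ of the price range when the initial price is high. Its competitive ratio is zero when the initial price exceeds the valuation.

The adversary behind these bounds times a sale to one shopper's window. A public price, however, faces shoppers who arrive at different times and have different deadlines. We therefore keep the price path arbitrary and let the arrival time be random. This is also how Fu and Hu evaluate policies, by sampling windows from recorded price histories. Seen from a random arrival time, any price record is a stationary process.

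Our main result concerns a population whose window lengths have distribution $\nu$. Let $v$ be the valuation, $p_L$ a lower bound on prices, and $p_{\rm hist}$ the lowest price in the $T$ time units before arrival. The *concession policy* buys at the first elapsed time $t\le T$ at which

$$P_t\le \min\big\{v,\ p_{\rm hist}+(v-p_L)\,e^{1-T/t}\big\}.\tag{1}$$

For every $\nu$, this policy is minimax optimal up to an absolute constant, even among agents who know both $\nu$ and the law of the prices. We give a formula for the order of the minimax regret. It tends to zero exactly when no range $[s,2s]$ of window lengths holds a fixed share of the population.

Two further results give exact constants for a single window length. The first measures how much extra time compensates for the lack of foresight. The second is a sharp prophet inequality for all stationary processes. Table 1 summarizes the three results.

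**Table 1. Guarantees for arbitrary stationary prices**

| Setting | Purchase policy | Optimal guarantee |
|---|---|---|
| Population of windows | Concession from the historical minimum | Regret $\Theta(\Gamma(\nu))$, with $\Gamma$ defined in (3) |
| Window $m$ times the benchmark's | Randomized staircase | Regret exactly $1/N(m)$ |
| Diminishing returns to waiting | Random fraction of the best past surplus | Ratio exactly $\rho$ |

## 2. Literature Review

First, our work belongs to the literature on online search. El-Yaniv et al. (2001) obtain optimal competitive ratios for adversarial prices, and Fu and Hu (2026) derive ratio and regret guarantees for buying agents. The constant $1/e$ also appears in the comparison of Hill and Kertz (1983) for arbitrarily dependent bounded variables and in the pricing problem of Bergemann and Schlag (2008). Our hard instances use two devices from this literature: a martingale that grows until it collapses, and the flash-sale path of Fu and Hu. Our population of shoppers resembles that of Besbes and Lobel (2015), whose customers know future prices.

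A second stream studies prophet inequalities under weaker assumptions. Correa et al. (2019) and Goldenshluger and Zeevi (2022) consider independent draws from an unknown distribution. Rubinstein et al. (2020) use the maximum of a sample as a threshold, much as we use the previous window. Constant ratios are known under negative dependence (Rinott and Samuel-Cahn 1987), sparse linear correlation (Immorlica et al. 2020), and pairwise independence (Caragiannis et al. 2021). Recent work shows that simple latent factors can already rule out any constant ratio (AmaniHamedani et al. 2026, Correa et al. 2026). We do not restrict the dependence. The stationary prophet problem of Kessel et al. (2021) is a different model, with Poisson arrivals of goods and buyers.

Third, Section 5 is a resource-augmentation result. Brustle et al. (2024) and Azar and Biran (2026) ask how many copies of an independent instance an online buyer needs to approach the prophet. Closest to us, Ezra and Garbuz (2024) allow arbitrary correlation within a copy. Their copies are independent and have a known law, and the number needed for a multiplicative guarantee grows linearly with the length of a copy. We assume bounded values, but our copies are dependent, have an unknown law, and may contain any number of price changes. Descending prices for correlated buyers also appear in Penumatsa and Udwani (2026).

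Finally, Drucker (2013) and Qiao and Valiant (2019) show that averages of a worst-case sequence can be predicted at a random time scale. We borrow their idea that a bounded quantity cannot change much at most scales. A buyer needs more than a prediction, because missing the predicted price by a small amount can cost the whole surplus.

## 3. Shopping Environment

**Primitives.** Prices $P_t$, $t\in\mathbb R$, lie in $[p_L,p_U]$, and $v>p_L$. Let $\bar p=\min\{v,p_U\}$ and define the normalized surplus

$$g_t=\frac{(\bar p-P_t)^+}{\bar p-p_L}\in[0,1].$$

Actual surplus is $(v-\bar p)+(\bar p-p_L)g_t$, so regret is measured in units of $\bar p-p_L$. We allow $p_U=\infty$, with an infinite price representing a stock-out. Stopping at a price above $v$ means not buying.

The shopper arrives at time $0$ with a known deadline $T>0$. A policy is a stopping time $\tau\in[0,T]$ based on past prices and private randomization.

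**Assumption 1 (Stationarity).** The process $g$ is right-continuous with left limits, and its law is invariant under time shifts.

Such a process almost surely has no jump at any given time. The steady-state versions of the stationary and Bayesian models of Fu and Hu satisfy the assumption.

Any fixed price record on $[0,L)$ also satisfies it after we extend the record periodically and shift it by a uniform amount. Regret is nonnegative on every window. Hence our regret bounds for windows of length at most $T$ apply to the record itself, with arrival uniform on $[T,L-T)$, after multiplication by $L/(L-2T)$. The record may be chosen by a seller who knows the policy.

**Benchmarks.** The offline value and the value of an informed agent, who knows the law of $g$, are

$$M_T=\mathbb E\sup_{0\le t\le T}g_t,\qquad V_T=\sup_{\tau\le T}\mathbb E\,g_\tau .$$

The regret of a policy $\mathcal A$ is $\mathrm{Reg}_T(\mathcal A)=M_T-\mathbb E g_\tau$. A population is a probability distribution $\nu$ of window lengths, drawn independently of prices. Define

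$$\mathcal R(\mathcal A,\nu)=\sup_g\int \mathrm{Reg}_T(\mathcal A)\,\nu(dT),\qquad \mathcal R^*(\nu)=\sup_g\int (M_T-V_T)\,\nu(dT),$$

with suprema over all processes satisfying Assumption 1. Every policy has $\mathcal R(\mathcal A,\nu)\ge\mathcal R^*(\nu)$.

## 4. Buying for a Population of Shoppers

### 4.1. Concession Policies

Let $B=\sup_{-T\le t\le0}g_t$. A *slack function* is a continuous nondecreasing map $\delta:[0,T]\to[0,1]$ with $\delta(T)=1$. It defines the stopping time

$$\tau=\inf\{t\ge0:\ g_t\ge B-\delta(t)\}\le T.$$

The concession policy $\mathcal C$ uses $\delta(t)=e^{1-T/t}$, with $\delta(0)=0$. In terms of prices it is rule (1) with $\bar p$ in place of $v$. The only difference is that (1) keeps waiting at prices above $v$, which can only help.

**Lemma 1 (Regret and the Value of Time).** *Suppose that $0<h\le t_0\le T$ and $\delta(t)\le\kappa\,\delta(t-h)$ for all $t\in[t_0,T]$. Then the policy with slack $\delta$ has regret at most $\delta(t_0)+\kappa(M_{2T}-M_h)$. In particular, for every real $m\ge1$,*

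$$\mathrm{Reg}_T(\mathcal C)\le e^{1-m}+e\,\big(M_{2T}-M_{T/(m(m+1))}\big).\tag{2}$$

The agent therefore loses little unless the offline value grows substantially at time scales near $T$. Since $M$ is nondecreasing and bounded by one, this cannot happen at many scales. In particular, $\mathrm{Reg}_T(\mathcal C)\to0$ as $T\to\infty$ for every stationary process.

### 4.2. Minimax Regret

Define the *exposure* of a population by

$$\Gamma(\nu)=\sup_{n\ge1}\ \sup_{s_1,\dots,s_n>0}\ \frac1n\,\nu\Big(\bigcup_{i=1}^n\big[s_i,\ s_i\log_2(4n)\big]\Big).\tag{3}$$

The formula describes the adversary's best plan. It divides the price range among $n$ time scales. Each share imposes regret of order $1/n$ on a band of windows whose endpoints differ by a factor of order $\log n$.

**Theorem 1 (Minimax Regret for Every Population).**

*(i) For every distribution $\nu$ on $(0,\infty)$,*

$$\frac{\Gamma(\nu)}{6000}\ \le\ \mathcal R^*(\nu)\ \le\ \mathcal R(\mathcal C,\nu)\ \le\ 88\,\Gamma(\nu).$$

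*(ii) If $\ln T$ is uniform on $[0,K]$, then as $K\to\infty$,*

$$\mathcal R^*(\nu)=(1+o(1))\,\frac{\ln\ln K}{K}.$$

*The policy with slack $\delta(t)=K^{t/T-1}$ attains this value asymptotically.*

To interpret part (i), let $\chi=\sup_s\nu([s,2s])$. Treating $n\ge1/\chi$ and $n<1/\chi$ separately in (3) gives

$$\chi\le\Gamma(\nu)\le\chi\,\lceil\log_2\log_2(4/\chi)\rceil .$$

Thus the minimax regret vanishes if and only if $\chi\to0$. Both ends of this range occur. For $k$ equally likely windows, the regret has order $1/k$ if they are very widely separated, and order $\log\log k/k$ if they are consecutive powers of two.

The upper bounds follow from Lemma 1, with $m$ chosen separately for each window in part (i). The lower bounds use the following construction.

### 4.3. Worst-Case Price Processes

A *ladder* of height $m$ is a Markov chain on $\{0,\dots,m\}$. State $0$ moves to $1$, and state $m$ moves to $0$. Every other state $j$ moves to $j+1$ or to $0$ with equal probability. The stationary law is $\pi_0=1/\sigma$ and $\pi_j=2^{1-j}/\sigma$ for $j\ge1$, where $\sigma=3-2^{1-m}$.

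Given $\bar c>0$, attach the markups $c(0)=0$ and $c(j)=\bar c/(m\pi_j)$ for $j\ge 1$. The markup doubles at each step up the ladder, its mean is $\bar c$, and

$$c(m)\le 3\cdot2^{m-1}\,\bar c/m.\tag{4}$$

Take $n$ independent stationary ladders. Ladder $i$ moves at the points of a grid with spacing $\ell_i$ and an independent uniform phase. Assume $\ell_{i+1}\ge r\ell_i$, where $r\ge m+2$. Write $D^i_t$ for the markup of ladder $i$, and set

$$g_t=\Big(1-\sum_{i=1}^nD^i_t\Big)^+,\qquad q=\mathbb P\Big(\sum_{i=1}^n D^i_0>1-c(m)\Big).$$

This process is stationary and piecewise constant.

**Lemma 2 (Ladder Lower Bound).** *Let $3\le a\le b<m$ be integers. If $a\ell_i\le T\le b\ell_i$ for some $i$, then*

$$M_T-V_T\ \ge\ \bar c\,\Big(1-\frac bm\Big)\big(1-2^{2-a}\big)\Big(1-q-\frac b{r-1}\Big).$$

A shopper who arrives partway up a ladder faces a fair gamble and gains nothing by waiting. The offline buyer usually finds a moment at which that markup is zero.

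### 4.4. Extension: Baskets of Substitutes

Suppose the shopper needs $k$ items from a finite set $E$. A $k$-item basket $F$ has value $\omega(F)\in\mathbb R\cup\{-\infty\}$, and at least one basket has finite value. Prices are jointly stationary and right-continuous with left limits. Each price ranges over an interval of length one. For a price vector $p$ and a set $S$ of items already owned, let

$$u_S(p)=\max_{F\supseteq S}\Big\{\omega(F)-\sum_{i\in F\setminus S}p_i\Big\},$$

with value $-\infty$ if $S$ cannot be completed.

We assume that $u_\emptyset$ is submodular on $\mathbb R^E$. This is the indirect-utility description of substitutes (Ausubel and Milgrom 2002, Murota 2003). It includes additive values under any matroid constraint. The offline value $M_T$ is now the expectation of $u_\emptyset$ at the itemwise minimum prices over $[0,T]$.

Let $p$ be the vector of minimum prices over $[-T,0]$, and put $c_S(i)=u_{S\cup\{i\}}(p)-u_S(p)$. Whenever some $i\notin S$ satisfies $P^i_t\le c_S(i)+e^{1-T/t}$, the agent buys one such item, updates $S$, and checks again. Thresholds of this marginal-value form go back to Kleinberg and Weinberg (2012).

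**Proposition 1 (Baskets).** *The agent completes a basket by the deadline. For every $m\ge1$, its regret is at most*

$$k\,e^{1-m}+e\,(m-1)\big(M_{2T}-M_{T/(m(m+1))}\big).$$

*As $\chi\to0$, its population regret per item is $O\big(\chi\log(1/\chi)\log\log(1/\chi)\big)$, uniformly in $E$, $k$, $\omega$, and the price process.*

## 5. Buying with Extra Time

We now fix one window length and compare the agent with an offline buyer whose window is $m$ times shorter. For $\alpha>0$, define $N_\alpha(u)=0$ for $u<0$ and

$$N_\alpha(u)=1+\alpha\int_{u-1}^uN_\alpha(s)\,ds=\sum_{j=0}^{\lfloor u\rfloor}\frac{(\alpha(j-u))^j}{j!}\,e^{\alpha(u-j)},\qquad u\ge0.\tag{5}$$

The function $N=N_1$ is the expected number of independent uniform $[0,1]$ variables needed for their sum to exceed $u$. Wald's identity gives $2m<N(m)<2m+2$.

Let $\varphi=N_\alpha/N_\alpha(m)$. The *staircase policy* draws $\xi$ uniformly from $(0,1)$ and divides the window into $m$ equal blocks. In block $k$ it stops as soon as $g_t\ge\varphi(\xi+m-k)$. If this never happens, it stops at $T$. It uses no price history.

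**Theorem 2 (Exact Value of Extra Time).** *For every $\alpha>0$ and integer $m\ge1$, the staircase policy satisfies*

$$M_{T/m}\le\alpha\,\mathbb E g_\tau+\frac1{N_\alpha(m)}$$

*for every stationary $g$. The bound is sharp even for informed agents:*

$$\sup_g\,\big(M_{T/m}-\alpha V_T\big)=\frac1{N_\alpha(m)}.$$

With $\alpha=1$, the minimax regrets for $m=1,2,3,4$ are $1/e\approx0.368$, $1/(e^2-e)\approx0.214$, approximately $0.150$, and approximately $0.115$. The case $m=1$ shows that stationarity alone does not improve on the adversarial regret when all shoppers have the same window.

Other values of $\alpha$ give competitive ratios. If $v>p_U$, choose $\alpha>1$ with

$$(\alpha-1)N_\alpha(m)=\frac{p_U-p_L}{v-p_U}.$$

In terms of actual surplus, Theorem 2 then says that the optimal ratio of expected surpluses is exactly $1/\alpha$. For $m=1$, this is the ratio that Fu and Hu obtain when the initial price is $p_U$.

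## 6. Buying Without Price Bounds

In this section $g_t$ is the actual surplus. It may be any nonnegative process satisfying Assumption 1 with $M_T<\infty$, and the agent knows no bounds on it. Stationarity always gives $M_T\le M_{2T}\le2M_T$. Any fixed improvement on the factor two turns out to yield a constant competitive ratio.

Fix $\gamma\in(1,2)$ and let $\rho\in(0,1)$ solve $\rho(1-\ln\rho)=2-\gamma$. The *fraction policy* draws $\xi$ uniformly from $(0,1)$ and stops as soon as $g_t\ge\rho^\xi B$, or at $T$ if this never happens.

**Theorem 3 (Sharp Prophet Inequality for Stationary Prices).** *The fraction policy always satisfies*

$$\mathbb E g_\tau\ge\frac{(2-\rho)M_T-M_{2T}}{\ln(1/\rho)}.\tag{6}$$

*In particular, $M_{2T}\le\gamma M_T$ implies $\mathbb Eg_\tau\ge\rho M_T$. No constant larger than $\rho$ is valid, even for informed agents and bounded processes.*

If doubling the window raises the offline surplus by at most 5%, the agent obtains at least 70% of it. At 1%, it obtains at least 86%. The hypothesis can be checked directly on a price record.

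For some populations no hypothesis on prices is needed. Suppose that $T$ is Pareto with index $\beta<1$, and take $\gamma=2^\beta$. Then $\mathbb P(2T>s)\le\gamma\,\mathbb P(T>s)$ for all $s$. Since $M$ is nonnegative and nondecreasing, $\int M_{2T}\,d\nu\le\gamma\int M_T\,d\nu$. By (6), the agent earns a fraction $\rho$ of the aggregate offline surplus on every stationary process for which that surplus is finite. For $\beta=1/2$, the fraction exceeds $0.24$.

## 7. Conclusion

A public price path cannot impose large regret on shoppers at many time scales at once. We have determined how much regret it can impose on any population, and shown that one simple policy achieves this bound up to a constant. In this worst-case sense, choosing the correct price model is worth only a constant factor.

The guarantees average over arrival times, so they do not cover prices that react to an individual shopper. The constants in Theorem 1(i) are not optimized, and part (ii) shows that convergence is necessarily slow. Theorems 2 and 3 are the more useful bounds when windows vary little. For baskets, our upper bound exceeds the single-item lower bound by logarithmic factors, and we do not know whether they are needed.

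---

# E-Companion: Proofs

## EC.1. Proof of Lemma 1

Right-continuity gives $g_\tau\ge B-\delta(\tau)$, and stationarity gives $\mathbb EB=M_T$. The regret is therefore at most $\mathbb E\delta(\tau)$. Define

$$Z_t=\sup_{s\in[t-2T,t]}g_s-\sup_{s\in[t-h,t]}g_s\ \ge0 .$$

The law of $Z_t$ does not depend on $t$, and its mean is $M_{2T}-M_h$.

Fix $y\in(\delta(t_0),1)$ and a deterministic $t\in(t_0,T)$ with $\delta(t)=y$. If $\delta(\tau)>y$, then $\tau>t$. In that case every $s\in[t-h,t]$ satisfies

$$g_s<B-\delta(s)\le B-y/\kappa .$$

Since $[-T,0]\subseteq[t-2T,t]$, it follows that $Z_t\ge y/\kappa$. Hence $\mathbb P(\delta(\tau)>y)\le\mathbb P(\kappa Z_0\ge y)$. Integrating over $y$ gives $\mathbb E\delta(\tau)\le\delta(t_0)+\kappa\,\mathbb EZ_0$.

For the policy $\mathcal C$, take $t_0=T/m$ and $h=T/(m(m+1))$, so that $t_0-h=T/(m+1)$. For $t\ge t_0$,

$$\ln\frac{\delta(t)}{\delta(t-h)}=\frac{Th}{t(t-h)}\le1.\tag{7}$$

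Thus $\kappa=e$ is admissible. Since $\delta(t_0)=e^{1-m}$, this proves (2). ∎

## EC.2. Proof of Lemma 2

Let the agent observe all phases and the past of every ladder. This can only increase its value. Put $S=\sum_{k>i}D^k_0$. Let $G$ be the event that $S\le1-c(m)$ and that no ladder $k>i$ has a grid point in $(0,T]$. The event $G$ is known at time $0$ and is independent of ladder $i$. Moreover,

$$\mathbb P(G)\ge1-q-\sum_{k>i}\frac T{\ell_k}\ge1-q-\frac b{r-1}.$$

Condition on the information at time $0$. Suppose that $G$ holds and that ladder $i$ is in a state $j\in\{1,\dots,m-b\}$.

*The agent.* Throughout the window,

$$1-g_t\ge\min\{1,S+D^i_t\}=S+D^i_t .$$

Let $\tilde D$ equal $D^i$ until its first visit to zero, and zero afterward. Ladder $i$ moves at most $b$ times in $(0,T]$, and $j+b\le m$. Each move before absorption therefore doubles $\tilde D$ or sends it to zero, with equal probability. Thus $\tilde D$ is a bounded martingale on $[0,T]$ with $\tilde D\le D^i$. By optional stopping, the conditional mean of $1-g_\tau$ is at least $S+c(j)$ for every policy.

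*The offline buyer.* Call the interval between consecutive grid points a cell. Each cell of ladder $k+1$ contains at least $m+1$ consecutive complete cells of ladder $k$. Ladder $k$ is in state $0$ in at least one of them. By induction, every cell of ladder $i$ contains a time at which all faster ladders have zero markup.

The window contains the first $a-1$ complete cells of ladder $i$ that start after time $0$. With probability $1-2^{1-a}$, ladder $i$ is in state $0$ in one of them, and then $1-\sup_{[0,T]} g\le S$. Otherwise the first of these cells gives $1-\sup_{[0,T]} g\le S+2c(j)$. The conditional mean of $1-\sup_{[0,T]} g$ is therefore at most $S+2^{2-a}c(j)$.

The conditional regret is thus at least $(1-2^{2-a})c(j)$. On all other events the regret is nonnegative. The lemma follows from $\sum_{j=1}^{m-b}\pi_jc(j)=\bar c\,(1-b/m)$. ∎

## EC.3. Proof of Theorem 1

### Part (i): Upper bound

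Write $\Gamma=\Gamma(\nu)$. Regret is at most one, so we may assume $32\Gamma<1$. Regard $\nu$ as the law of $x=\log_2T$. By (3), any $n$ intervals of length at most $\log_2\log_2(4n)$ have a union of mass at most $n\Gamma$. In particular, a unit interval has mass at most $\Gamma$.

Let $\mu$ be the Stieltjes measure of the nondecreasing function $x\mapsto M_{2^x}$. Its total mass is at most one. For an integer $w\ge1$, apply (2) with $m=2^{(w-1)/2}$. Since $m(m+1)\le2^w$,

$$\mathrm{Reg}_{2^x}(\mathcal C)\le e\,\mu([x-w,x+w])+e\exp\big(-2^{(w-1)/2}\big).\tag{8}$$

Let $w(x)$ be the largest integer $w$ such that $\nu([x-2w,x+2w])\le32\Gamma$. Then $8\le w(x)<\infty$. We integrate (8) with $w=w(x)$.

*First term.* Fix $y$ and let $X_y=\{x:|x-y|\le w(x)\}$. For $x\in X_y$, the interval $[y-w(x),y+w(x)]$ contains $x$. It lies inside $[x-2w(x),x+2w(x)]$, so its mass is at most $32\Gamma$. These intervals are nested and cover $X_y$. Hence $\nu(X_y)\le32\Gamma$, and Fubini's theorem gives

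$$\int\mu([x-w(x),x+w(x)])\,\nu(dx)=\int\nu(X_y)\,\mu(dy)\le32\Gamma .$$

*Second term.* Let $E_w=\{x:w(x)=w\}$, and take points $x_1,\dots,x_n\in E_w$ at pairwise distances greater than $8w$. The intervals $[x_i-4w,x_i+4w]$ are disjoint. By the maximality of $w(x_i)$, each has mass greater than $32\Gamma$. Each therefore contains a subinterval of length $w/4$ with mass greater than $\Gamma$. By (3), this forces $\log_2\log_2(4n)<w/4$, that is, $4n<2^{2^{w/4}}$.

Choose a maximal family of such points. Then $E_w$ is covered by $n$ intervals of length $16w$, and hence by $8n$ intervals of length $2w$. Any of these shorter intervals that meets $E_w$ has mass at most $32\Gamma$. Thus

$$\nu(E_w)\le256\,n\Gamma\le64\,\Gamma\,2^{2^{w/4}} .$$

For $w\ge8$, the number $s=2^{w/4}$ satisfies $s\ge4$ and $s\ge w/2$. Consequently,

$$2^{2^{w/4}}\exp\big(-2^{(w-1)/2}\big)=\exp\big(s\ln2-s^2/\sqrt2\big)\le e^{-2s}\le e^{-w}.$$

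The second term of (8) therefore integrates to at most $64e\,\Gamma\sum_{w\ge8}e^{-w}<0.1\,\Gamma$. The total is at most $(32e+0.1)\Gamma<88\Gamma$.

### Part (i): Lower bound

Return to the original time axis. Fix $n$ and $s_1,\dots,s_n$. Put $L=\log_2(4n)$ and $J=\bigcup_i[s_i,s_iL]$. Let $\beta=\max\{2,\lceil L/4\rceil\}$, so that $L\le4\beta\le\beta^3$.

Partition $(0,\infty)$ into the bands $[\beta^k,\beta^{k+1})$, $k\in\mathbb Z$. Each interval $[s_i,s_iL]$ meets at most four bands, and these are consecutive. It therefore meets at most one band in each residue class of $k$ modulo $5$. So some residue class contains indices $k_1<\dots<k_{n'}$, with $n'\le n$, whose bands have total mass at least $\nu(J)/5$.

Apply Lemma 2 with $n'$ ladders and

$$\ell_i=\beta^{k_i}/3,\quad a=3,\quad b=3\beta,\quad m=4\beta,\quad r=\beta^5,\quad\bar c=\frac1{96n}.$$

Since $r\ge16\beta$, we have $r\ge m+2$ and $b/(r-1)\le1/4$. Since $8\le m\le L+6$, we have $2^m\le256n$, and (4) gives $c(m)\le48n\bar c=1/2$. Markov's inequality gives $q\le2n\bar c=1/48$. Every $T$ in a selected band therefore satisfies

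$$M_T-V_T\ge\frac1{96n}\cdot\frac14\cdot\frac12\cdot0.7\ge\frac1{1200\,n}.$$

Hence $\mathcal R^*(\nu)\ge\nu(J)/(6000n)$. Taking the supremum in (3) completes part (i).

### Part (ii)

For the upper bound, let $m=(\ln K)(\ln\ln K)$. Apply Lemma 1 with $\delta(t)=K^{t/T-1}$ and $h=t_0=T/m$. Then $\kappa=K^{1/m}\to1$ and $\delta(t_0)=\kappa/K$. Since $M$ is nondecreasing with values in $[0,1]$, Fubini's theorem gives

$$\int_0^\infty(M_{2T}-M_{T/m})\,\frac{dT}T\le\ln(2m).$$

The population regret is therefore at most

$$\frac{\kappa\,(1+\ln(2m))}{K}=(1+o(1))\frac{\ln\ln K}{K}.$$

For the lower bound, fix $\varepsilon\in(0,1)$ and use Lemma 2 with

$$m=\lfloor\tfrac12\log_2K\rfloor,\quad a=\lceil\ln m\rceil,\quad b=\lfloor m/a\rfloor,\quad r=m+2,$$

$$n=\lfloor K/\ln r\rfloor,\quad\ell_i=r^{i-1},\quad\bar c=(1-\varepsilon)/n .$$

For large $K$, the bands $[a\ell_i,b\ell_i]$ are disjoint subsets of $[1,e^K]$. Their total mass is $n\ln(b/a)/K\to1$.

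By (4), $c(m)=O(\sqrt K/n)\to0$. The total markup has mean $1-\varepsilon$ and variance at most $n\bar c\,c(m)\to0$. Chebyshev's inequality then gives $q\to0$. Each of the three factors multiplying $\bar c$ in Lemma 2 tends to one, so

$$\mathcal R^*(\nu)\ge\frac{1-\varepsilon-o(1)}n=(1-\varepsilon-o(1))\frac{\ln\ln K}K .$$

Let $\varepsilon\downarrow0$. ∎

## EC.4. Proof of Proposition 1

Write $u=u_\emptyset$ and $\delta(t)=e^{1-T/t}$. For a price vector $y$, let $y^S$ be obtained by setting the coordinates in $S$ to $-z$. If $S$ can be completed and $z$ is large, then $u(y^S)=u_S(y)+z|S|$. Submodularity has two consequences.

**(a)** If $S\subseteq S'$ can both be completed and $i\notin S'$, then $c_{S'}(i)\le c_S(i)$. This is trivial if $S'\cup\{i\}$ cannot be completed. Otherwise apply submodularity to $p^{S\cup\{i\}}$ and $p^{S'}$, whose meet is $p^{S'\cup\{i\}}$ and whose join is $p^S$.

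**(b)** If $y'\le y$ and $S$ can be completed, then $u_S(y')-u_S(y)\le u(y')-u(y)$. To see this, apply submodularity to $y'$ and $y^S$. Their meet is $(y')^S$, their join is at most $y$, and $u$ is nonincreasing.

The set owned by the agent can always be completed. Any item $i$ in an optimal completion at prices $p$ has $c_S(i)=p_i\ge P^i_T-1$. Hence the basket is complete by time $T$. If the purchases occur at times $\tau_1,\dots,\tau_k$, the thresholds telescope and the payoff is at least $u(p)-\sum_j\delta(\tau_j)$. Also $\mathbb Eu(p)=M_T$.

Take $t_0$ and $h$ as in (7), and fix $t\in[t_0,T]$. Let $S$ be the set owned after all purchases at time $t$, and let $n_t=k-|S|$. Let $y$ and $y'$ be the minimum price vectors over $[t-h,t]$ and $[t-2T,t]$. By (a), every $i\notin S$ satisfies $y_i\ge c_S(i)+\delta(t-h)$. If $F$ attains $u_S(y)$, another use of (a) gives

$$\omega(F)\le u_S(p)+\sum_{i\in F\setminus S}c_S(i)\le u_S(p)+\sum_{i\in F\setminus S}y_i-n_t\,\delta(t-h).$$

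Since $y'\le p$ and $y'\le y$, property (b) yields

$$n_t\,\delta(t-h)\le u_S(y')-u_S(y)\le u(y')-u(y).$$

Taking expectations and using (7), we obtain $\mathbb En_t\le e(M_{2T}-M_h)/\delta(t)$. Now

$$\sum_j\delta(\tau_j)\le k\,\delta(t_0)+\int_{t_0}^T\delta'(t)\,n_t\,dt,\qquad\int_{t_0}^T\frac{\delta'(t)}{\delta(t)}\,dt=m-1 .$$

This proves the first bound.

The function $M$ is nondecreasing and increases by at most $k$ in total. Fubini's theorem therefore gives

$$\int\big(M_{2T}-M_{T/(m(m+1))}\big)\,d\nu\le k\chi\,\lceil\log_2(2m(m+1))\rceil .$$

Choosing $m=1+\ln(1/\chi)$ proves the second bound. ∎

## EC.5. Repeated Flash Sales

The sharpness claims in Theorems 2 and 3 share one construction. Let $(Y_k)_{k\in\mathbb Z}$ be a stationary sequence in $[0,1]$. Let $\Theta$ be an independent uniform variable on $[0,1)$, and fix $\eta\in(0,1)$. Sale $k$ starts at time $\Theta+k-1$. The surplus then rises from zero at speed $1/\eta$, and it drops to zero at the instant it would reach $Y_k$. It is zero between sales. This process satisfies Assumption 1.

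Consider the following $m$-round *target game*. In round $k$, the player knows $(Y_j)_{j<k}$ and chooses a target $\theta\in[0,1]$. If $Y_k>\theta$, the game ends with payoff $\theta$. If no round succeeds, the payoff is zero. Let $v_m$ be the value of this game.

On the event $\{0<\Theta\le1-\eta\}$, the window $[0,m]$ contains exactly the sales $1,\dots,m$. Reveal $\Theta$ to the agent and condition on its private randomization. Nothing random is observed during a sale until the sale ends. A policy is therefore described by the level at which it would stop in each sale, with target $1$ representing a decision not to stop. Hence

$$V_m\le v_m+\eta,\qquad\Big|M_m-\mathbb E\max_{1\le k\le m}Y_k\Big|\le\eta.\tag{9}$$

Other window lengths are obtained by rescaling time.

## EC.6. Proof of Theorem 2

By (5), $\varphi$ vanishes on $(-\infty,0)$ and is continuous on $[0,\infty)$. It satisfies

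$$\varphi'(u)=\alpha\,(\varphi(u)-\varphi(u-1)),\qquad u>0,\ u\ne1.\tag{10}$$

The derivative is positive on $(0,1)$ and just to the right of $1$. At a first zero $u>1$ of the derivative we would have $\varphi(u)=\varphi(u-1)$, which is impossible. Thus $\varphi$ increases strictly from $\varphi(0)=1/N_\alpha(m)$ to $\varphi(m)=1$.

### Guarantee

Let $z_k=\xi+m-k$ and $\theta_k=\varphi(z_k)$, so that $\theta_1>\dots>\theta_m>\theta_{m+1}=0$. Let $Y_k$ be the supremum of $g$ over block $k$. If $Y_k>\theta_k$, the policy stops no later than block $k$ and earns at least $\theta_k$. Therefore

$$g_\tau\ge\sum_{k=1}^m(\theta_k-\theta_{k+1})\,\mathbf 1\{Y_k>\theta_k\}.\tag{11}$$

The $Y_k$ have a common law with mean $M_{T/m}$, and they are independent of $\xi$. By (10), $\theta_k-\theta_{k+1}=\varphi'(z_k)/\alpha$. The right side of (11) thus has expectation

$$\frac1\alpha\int_0^m\varphi'(u)\,\mathbb P(Y_1>\varphi(u))\,du=\frac1\alpha\,\mathbb E\,(Y_1-\varphi(0))^+.\tag{12}$$

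This is at least $(M_{T/m}-\varphi(0))/\alpha$, as claimed.

### Sharpness

Let $X_k$ be independent exponential variables with rate $\alpha$, and define

$$A_k=(U_{k-1}-1)^+,\qquad U_k=\min\{m,\ A_k+X_k\},\qquad Y_k=\varphi(U_k).$$

From every state, the chain $U$ moves to $m$ with probability at least $e^{-\alpha m}$. It therefore has a stationary version, which we use. We show that the staircase is optimal in the resulting target game.

Write a target as $\varphi(z)$ with $z\in[0,m]$. Targets below $\varphi(0)$ are dominated by $\varphi(0)$. For $0\le a\le z\le m$,

$$\varphi(z)e^{-\alpha(z-a)}+\int_a^z\alpha e^{-\alpha(u-a)}\varphi(u-1)\,du=\varphi(a).$$

Indeed, the two sides agree at $z=a$, and by (10) the left side has derivative zero in $z$. It follows that

$$\mathbb E\big[\varphi(z)\mathbf 1\{U_k>z\}+\varphi(U_k-1)\mathbf 1\{U_k\le z\}\ \big|\ (U_j)_{j<k}\big]\le\varphi(A_k),\tag{13}$$

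with equality when $A_k\le z<m$. For $z<A_k$, the left side equals $\varphi(z)$. For $z=m$, the atom at $m$ receives $\varphi(m-1)\le\varphi(m)$.

Fix a strategy. For $k=0,\dots,m$, let $\Phi_k$ be the payoff if the game has ended by round $k$, and let $\Phi_k=\varphi(U_k-1)$ otherwise. We have

$$\varphi(A_k)=\varphi(U_{k-1}-1)+\varphi(0)\,\mathbf 1\{U_{k-1}<1\}.$$

Together with (13), this gives

$$\mathbb E\Phi_k\le\mathbb E\Phi_{k-1}+\varphi(0)\,\mathbb P(U_{k-1}<1\text{ and round }k\text{ is played}).$$

The payoff is at most $\Phi_m$. Hence

$$v_m\le\mathbb E\varphi(U_0-1)+m\,\varphi(0)\,\mathbb P(U_0<1).\tag{14}$$

The staircase targets $z_k$ make every inequality leading to (14) an equality:

1. Whenever round $k$ is played, $A_k\le z_k<m$. For $k=1$, this holds because $A_1\le m-1$. For $k>1$, it holds because $U_{k-1}\le z_{k-1}=z_k+1$.
2. Since $U_{k+1}\ge U_k-1$, the events $\{U_k>z_k\}$ increase with $k$. If the game ends before round $k\le m$, then $U_{k-1}>z_{k-1}>1$. So $U_{k-1}<1$ implies that round $k$ is played.
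3. If no round succeeds, then $U_m\le\xi<1$. Thus $\Phi_m=0$, which equals the payoff.

The staircase therefore attains $v_m$. Because the events $\{U_k>z_k\}$ increase, its payoff equals the right side of (11). Since $Y_1\ge\varphi(0)$, formula (12) gives $\alpha v_m=\mathbb EY_1-\varphi(0)$. By (9),

$$M_1-\alpha V_m\ge\varphi(0)-(1+\alpha)\eta .$$

Let $\eta\downarrow0$. ∎

## EC.7. Proof of Theorem 3

### Guarantee

Let $Y=\sup_{[0,T]}g$ and $\theta=\rho^\xi B$. The policy earns at least $\theta\,\mathbf 1\{\theta<Y\}$. Given a path with $B>0$, the threshold has density $1/(\theta\ln(1/\rho))$ on $[\rho B,B]$. The conditional expected payoff is therefore at least

$$\frac{\min\{B,Y\}-\rho B}{\ln(1/\rho)} .$$

This bound also holds when $B=0$. Stationarity gives $\mathbb EB=\mathbb EY=M_T$ and $\mathbb E\max\{B,Y\}=M_{2T}$. Thus $\mathbb E\min\{B,Y\}=2M_T-M_{2T}$, which proves (6). If $M_{2T}\le\gamma M_T$, the right side of (6) is at least

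$$\frac{(2-\gamma-\rho)M_T}{\ln(1/\rho)}=\rho M_T .$$

### Sharpness

Let $\bar z>1$ solve $\rho(1+\ln(\bar z/\rho))=1$. Let $\zeta\in[\rho,\bar z]$ satisfy $\mathbb P(\zeta>z)=\rho/z$ for $\rho\le z<\bar z$. Then

$$\mathbb E\zeta=1,\qquad\mathbb E\max\{1,\zeta\}=2-\rho(1-\ln\rho)=\gamma,\qquad z\,\mathbb P(\zeta>z)\le\rho\ \text{ for all }z\ge0 .$$

Divide the integers into cycles of length $J$ with a uniform phase. Set $Y_k=y_0:=\bar z^{-J}$ at the start of each cycle. Elsewhere set $Y_k=Y_{k-1}\zeta_k$, where the $\zeta_k$ are independent copies of $\zeta$. The sequence is stationary, lies in $[0,1]$, and has mean $y_0$ at every position in the cycle.

Reveal the phase to the player. Except at the start of a cycle, every target has conditional expected payoff at most $\rho Y_{k-1}$. Hence $v_1\le(\rho+1/J)y_0$. Two consecutive peaks in the same cycle have expected maximum $\gamma y_0$. Two consecutive peaks in different cycles have expected maximum at most $2y_0$.

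Apply (9), letting first $\eta\downarrow0$ and then $J\to\infty$. This gives bounded stationary processes with

$$M_2/M_1\le\gamma+o(1),\qquad V_1/M_1\le\rho+o(1).$$

To meet the constraint $M_2\le\gamma M_1$ exactly, run the construction with $\gamma'<\gamma$ in place of $\gamma$. Letting $\gamma'\uparrow\gamma$ completes the proof, because $\rho$ depends continuously on $\gamma$. ∎
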